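\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\C{\mathcal{C}}
\def\Trel{T_{\mathrm{rel}}}
\def\T{\mathcal{T}_{\mathrm v}}
\def\lamp{G^\diamondsuit}

\title[Mixing on finite lamplighter groups]
{A short proof of the Peres--Revelle mixing bounds for finite lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lamplighter walk over a finite graph $G$ randomizes a zero-one label at
each vertex visited by a random walk on $G$. Peres and Revelle estimated its
relaxation time, total variation mixing time and uniform mixing time, and
showed that over the torus $\Z_n^d$, $d\ge2$, the three have different
orders. We give a short proof of their theorem for tori and of the four
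general theorems that accompany it. The main step is one explicit
supermartingale, which bounds the number of unvisited vertices on every
regular graph. It needs no transience, so dimension two requires no separate
argument for uniform mixing. The relaxation time, the uniform lower bounds
and the sharp threshold are read off from the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected regular graph with $N\ge2$ vertices, and let
$\{Y_t\}$ be simple random walk on $G$ with holding probability $1/2$. A
state of the lamplighter walk on $\lamp=\Z_2\wr G$ is a pair $(f,x)$, where
$f\in\{0,1\}^G$ records which lamps are on and $x\in G$. The second
coordinate moves as $\{Y_t\}$ does. On a step from $x$ to $y$, the lamps in
$\{x,y\}$ are reset by independent fair coins.

Peres and Revelle \cite{PR} proved that over $G=\Z_n^2$ this walk relaxes in
time of order $n^2\log n$, mixes in total variation in time of order
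$n^2\log^2n$, and mixes uniformly in time of order $n^4$. They obtained
corresponding results in higher dimensions and for general classes of
graphs. We reprove their Theorems 1.1--1.5, and keep their numbering.

\medskip
\noindent{\bf Definitions.}
Write $q$ and $p$ for the transition matrices on $G$ and $\lamp$. Both are
symmetric, so their stationary laws $\nu$ and $\mu$ are uniform. The
\emph{relaxation time} $\Trel$ of either chain is the maximum of
$1/(1-|\lambda|)$ over its eigenvalues $\lambda\ne1$. Put
\[
D(t)=\max_z\frac12\sum_w|p^t(z,w)-\mu(w)|,\qquad
\Delta(t)=\max_{z,w}\left|\frac{p^t(z,w)}{\mu(w)}-1\right|.
\]
Both functions are nonincreasing. The \emph{total variation mixing time}
$\T(\epsilon,\lamp)$ is the first $t$ with $D(t)\le\epsilon$, and the
\emph{uniform mixing time} $\tau(\epsilon,\lamp)$ is the first $t$ with
$\Delta(t)\le\epsilon$. We define $\T(\epsilon,G)$ in the same way and set
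$\T(G)=\T(1/(2e),G)$.

On the base graph, $T_y$ is the hitting time of $y$ and
$t^*=\max_{x,y}\E_xT_y$. The unvisited set is
$S_t=G\setminus\{Y_0,\dots,Y_t\}$, and the cover time $\C$ is the first time
at which it is empty. Given the path of $Y$, the lamps outside $S_t$ at time
$t\ge1$ are independent and uniform, and those in $S_t$ have their initial
values. Finally, $R_d$ is the expected number of visits to the origin,
counting time $0$, by simple random walk without holding on $\Z^d$.

\begin{theorem}\label{torus}
Let $G=\Z_n^d$. Fix $d\ge2$ and $\epsilon\in(0,1)$, and let $n\to\infty$.
If $d=2$, then
\begin{equation}\label{two}
\frac{\Trel(\lamp)}{n^2\log n}\to\frac4\pi,\qquad
\frac{\T(\epsilon,\lamp)}{n^2\log^2n}\to\frac8\pi .
\end{equation}
If $d\ge3$, then
\begin{equation}\label{high}
\frac{\Trel(\lamp)}{n^d}\to2R_d,\qquad
dR_d+o(1)\le\frac{\T(\epsilon,\lamp)}{n^d\log n}\le 2dR_d+o(1).
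\end{equation}
For every $d\ge2$ there are constants $C_d,C_d'>0$ such that, for large $n$,
\begin{equation}\label{torusunif}
C_d\,n^{d+2}\le\tau(\epsilon,\lamp)\le C_d'\,n^{d+2}.
\end{equation}
Moreover, $\tau(1/2,\lamp)-\tau(\epsilon,\lamp)$ is $O(n^2\log n)$ if $d=2$
and $O(n^d)$ if $d\ge3$. The assertions about $\tau$ hold for every
$\epsilon>0$.
\end{theorem}

The limits for $\Trel$ sharpen the two-sided bounds of \cite{PR}. In the
April 2004 version of that paper, the total variation constants in
\eqref{high} are printed as $R_d/2$ and $R_d$. They are deduced there, as
here, from Theorem \ref{tv}. We have restored a factor $2d$, which comes
from the holding and from $\log N=d\log n$.

In the next four theorems, asymptotic statements refer to any sequence of
graphs with $N\to\infty$.

\begin{theorem}\label{rel}
For every regular graph $G$,
\[
\max_y\E_\nu T_y\le\Trel(\lamp)\le t^*.
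\]
If $G$ is vertex transitive, then $t^*/2\le\Trel(\lamp)\le t^*$.
\end{theorem}

The proof in \cite{PR} combines a test function with a coupling, and gives
the constants $1/(8\log2)$ and $2/\log2+o(1)$. Later accounts are
\cite[Chapter 19]{LPW} and \cite{KP}. We use instead the decomposition of
$p$ into killed walks, which is due to Scarabotti and Tolli
\cite[Lemma 3.1]{ST}; see \cite{LNW} for infinite groups.

\begin{theorem}\label{tv}
Let $G$ be vertex transitive and $\epsilon\in(0,1)$. There are $c_1,c_2>0$,
depending only on $\epsilon$, such that for large $N$,
\begin{equation}\label{tvorder}
c_1\,\E\C\le\T(\epsilon,\lamp)\le c_2\,\E\C .
\end{equation}
If also $t^*=o(\E\C)$, then
\begin{equation}\label{tvsharp}
\left(\tfrac12-o(1)\right)\E\C\le\T(\epsilon,\lamp)\le(1+o(1))\,\E\C .
\end{equation}
\end{theorem}

For this theorem we keep the strategy of \cite{PR}, which is to count the
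lamps that are off and to intersect the sets missed by two runs of the walk.
We dispense with strong uniform times, and derive both lower bounds from one
estimate. Miller and Peres \cite{MP} later showed that the lower bound in
\eqref{tvsharp} is attained on $\Z_n^d$ for $d\ge3$.

\begin{theorem}\label{unif}
Let $G$ be regular and $\epsilon>0$. For $N\ge N_0(\epsilon)$,
\[
\tfrac15N\bigl(\Trel(G)+\log N\bigr)\le\tau(\epsilon,\lamp)
\le16N\,\T(G)+10\,t^*\log N .
\]
\end{theorem}

Theorem 1.4 of \cite{PR} is the case $t^*\le KN$. That hypothesis excludes
$\Z_n^2$.

\begin{theorem}\label{sharp}
Let $G$ be vertex transitive and fix $\epsilon>0$. Then
\[
\tau(\epsilon,\lamp)-\tau(1/2,\lamp)=O(t^*)
\quad\text{and}\quad
\frac{\tau(\epsilon,\lamp)}{\tau(1/2,\lamp)}=1+O\Bigl(\frac1{\log N}\Bigr).
\]
\end{theorem}

Section \ref{comments} extends Theorems \ref{rel}--\ref{sharp} to aperiodic
walks without holding.

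The main simplification is in the upper bound on $\tau$. Peres and Revelle
observed that this comes down to estimating $\E2^{|S_t|}$. They cut the
covering process into stages, show by an escape estimate and a second moment
calculation that each stage finds many new vertices, treat small unvisited
sets separately, and sum geometric variables. For $\Z_n^2$ they need another
argument, based on the theorem that a planar walk covers a disc of
polynomial radius. The sharper bounds of Ganapathy and Tetali \cite{GT} and
of Komj\'athy, Miller and Peres \cite{KMP} also proceed in stages, with
separate regimes for large and small sets, and also assume $t^*\le KN$. Here
Lemma \ref{tail} does all of this work.

The idea is easiest to see on the complete graph with loops. A step finds a
new vertex with probability $|S_t|/N$, and this lowers $\log|S_t|$ by about
$1/|S_t|$. So $e^{\theta t}|S_t|^{\theta N}$ is nearly a martingale as long
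as $|S_t|$ is much larger than $\theta N$. On other graphs the walk may be
far from $S_t$ and unable to find anything in one step. But its mean hitting
time, averaged over the targets in $S_t$, still drops by exactly one per
step in expectation. We multiply by an affine function of this average to
recover a supermartingale. The effect of deleting a target is of order
$t^*/|S_t|$, and these effects sum to $t^*\log N$, much as in Matthews'
bound \cite{Mat}.

Besides textbook facts, we quote only results about the walk on the base
graph that are also quoted in \cite{PR}. These are Aldous' concentration
theorem for $\C$ \cite{Ald} and the hitting and covering asymptotics for
tori \cite{AF,DPRZ}. The results on covering are used only for total
variation.

\section{More examples}

{\bf Example (Cycle).}
On $\Z_n$, each of $t^*$, $\E\C$, $\Trel(G)$ and $\T(G)$ has order $n^2$.
The theorems above give order $n^2$ for the relaxation and total variation
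mixing times of $\lamp$, and order $n^3$ for its uniform mixing time. The
total variation result goes back to H\"aggstr\"om and Jonasson \cite{HJ}.

{\bf Example (Hypercube).}
On $\Z_2^n$ we have $t^*\asymp2^n$, $\Trel(G)=n$ and $\T(G)\asymp n\log n$,
so the bounds of Theorem \ref{unif} differ by a factor of order $\log n$.
Changing one function in our proof closes this gap (Theorem \ref{better}),
and recovers the order $n2^n$ given in \cite{GT,KMP}.

\section{Relaxation time bounds}

For $A\subset G$, let $q_A$ be the matrix $q$ with the rows and columns
indexed by $A$ set to zero. Let $\rho_A$ be its largest eigenvalue, and
write $q_y$, $\rho_y$ when $A=\{y\}$. Because of the holding, $q$ is
positive semidefinite, and hence so is each $q_A$. We denote the eigenvalues
of $q$ by $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$.

\begin{lemma}[\cite{ST}]\label{spectrum}
The eigenvalues of $p$, with multiplicity, are those of the matrices $q_A$,
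$A\subset G$.
\end{lemma}

\begin{proof}
The characters $\chi_A(f)=\prod_{x\in A}(-1)^{f(x)}$ form a basis for the
functions of $f$. Resetting a lamp in $A$ averages $\chi_A$ to zero, and
resetting any other lamp leaves it unchanged. So $p$ maps
$\chi_A(f)\varphi(x)$ to $\chi_A(f)\,(q_A\varphi)(x)$.
\end{proof}

\begin{lemma}\label{single}
For every $y\in G$,
\[
\max\{N-1,\ \E_\nu T_y\}\le\frac1{1-\rho_y}\le t^*.
\]
If $G$ is vertex transitive, then for all $x$ and $y$,
\begin{equation}\label{half}
\frac1N\sum_u\E_xT_u=\E_\nu T_y\ge\frac{t^*}2 .
\end{equation}
\end{lemma}

\begin{proof}
Restricted to $G\setminus\{y\}$, the matrix $(I-q_y)^{-1}=\sum_tq_y^t$ is
symmetric, has nonnegative entries, and has row sums $\E_xT_y$. Its largest
eigenvalue $1/(1-\rho_y)$ therefore lies between the mean and the maximum of
these sums. Similarly, the mean row sum of $q_y$ on $G\setminus\{y\}$ gives
$\rho_y\ge(N-2)/(N-1)$.

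In the transitive case, both averages in \eqref{half} equal
$N^{-2}\sum_{u,v}\E_uT_v$. The inequality follows on averaging
$\E_xT_y\le\E_xT_u+\E_uT_y$ over $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
If $y\in A$, then $0\le q_A\le q_y$ entrywise, so every eigenvalue of $q_A$
has modulus at most $\rho_y$. For $A=\emptyset$, Cauchy interlacing gives
$\lambda_2\le\rho_y$. Thus $\Trel(\lamp)=\max_y1/(1-\rho_y)$ by Lemma
\ref{spectrum}, and Lemma \ref{single} applies.
\end{proof}

\section{Total variation mixing}

In this section and the next we use the fundamental matrix
\begin{equation}\label{Zdef}
Z(x,y)=\sum_{t\ge0}\bigl(Nq^t(x,y)-1\bigr)=\E_\nu T_y-\E_xT_y ;
\end{equation}
see \cite[Section 2.2]{AF} for the identity. In particular,
$|Z(x,y)|\le t^*$. We also use the theorem of Aldous \cite{Ald}: if
$t^*=o(\E\C)$, then $\C/\E\C\to1$ in probability.

\begin{proof}[Proof of Theorem \ref{tv}]
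For the upper bounds, note that the terms of the series $Z(x,x)$ are
nonnegative and nonincreasing. By Cauchy--Schwarz,
\[
4\|q^t(x,\cdot)-\nu\|_{TV}^2\le Nq^{2t}(x,x)-1\le\frac{t^*}{2t}.
\]
Resetting the lamps in $S_t$ at time $t\ge1$ yields a uniform configuration
independent of $Y_t$, and changes nothing if $\C\le t$. Hence
\begin{equation}\label{tvup}
D(t)\le\P(\C>t)+\sqrt{t^*/t}.
\end{equation}
Since $t^*\le\E\C$, Markov's inequality gives the upper bound in
\eqref{tvorder}. Aldous' theorem gives the one in \eqref{tvsharp}.

For the lower bounds, take $N$ large and set
\[
t=\T(\epsilon,\lamp),\quad \delta=\frac{1-\epsilon}2,\quad
K=\sqrt{8/\delta},\quad \sigma=\min\{s:|S_s|\le K\sqrt N\}.
\]
Start with all lamps off, and let $W=\sum_x(-1)^{f(x)}$. Under $\mu$, this
has mean $0$ and variance $N$. At time $t$, given the path of $Y$, it has
mean $|S_t|$ and variance at most $N$. Applying Chebyshev's inequality to
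the event $\{W\ge K\sqrt N/2\}$ under both laws gives
$\epsilon\ge\P(\sigma>t)-8/K^2$. That is,
\begin{equation}\label{sigma}
\P(\sigma\le t)\ge\delta .
\end{equation}
This holds from every starting vertex, so repeated trials give
$\E\sigma\le t/\delta$. At time $\sigma$ at most $K\sqrt N$ vertices remain
to be hit, so \eqref{half} gives $t^*/2\le\E\sigma+Kt^*/\sqrt N$. For large
$N$, therefore,
\begin{equation}\label{hitbound}
t^*\le4t/\delta .
\end{equation}

After time $\sigma$, wait until the walk hits an independent uniformly
chosen vertex. Regard the walk from then on as a new one, and run it for the
time $\sigma'$ that it needs to reduce its own unvisited set to a set $S'$
of size at most $K\sqrt N$. The pair $(\sigma',S')$ is independent of
$(\sigma,S_\sigma)$. By transitivity, each vertex lies in $S'$ with
probability at most $K/\sqrt N$, so $\E|S_\sigma\cap S'|\le K^2$. Now wait
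for the walk to visit the vertices of $S_\sigma\cap S'$ one after another.
This shows that $\C\le\sigma+\sigma'+R$, where the total waiting time $R$
has mean at most $(1+K^2)t^*$. Put $b=2(1+K^2)/\delta^2$. By \eqref{sigma}
and Markov's inequality,
\[
\P(\C\le2t+bt^*)\ge\delta^2-\P(R>bt^*)\ge\delta^2/2 .
\]
Repeated trials give $\E\C\le2\delta^{-2}(2t+bt^*)$, which with
\eqref{hitbound} proves \eqref{tvorder}. If $t^*=o(\E\C)$, the same estimate
and Aldous' theorem force $2t+bt^*\ge(1-o(1))\E\C$, which proves
\eqref{tvsharp}.
\end{proof}

\section{Uniform mixing}

We first bound the size of the unvisited set. Under the assumption
$t^*\le KN$, an estimate of this shape appears in the proof of
\cite[Lemma 5.4]{PR}.

\begin{lemma}\label{tail}
For every regular graph $G$, every starting vertex, and all $k\ge1$ and
$t\ge0$,
\[
\P(|S_t|\ge k)\le3\exp\left(-k\,\frac{t-8t^*\log N}{16N\,\T(G)}\right).
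\]
\end{lemma}

\begin{proof}
Submultiplicativity gives
$\|q^s(x,\cdot)-\nu\|_{TV}\le e^{-\lfloor s/\T(G)\rfloor}$. Summing over $s$
in \eqref{Zdef}, we get $\sum_y|Z(x,y)|\le4N\,\T(G)$. Let
$\theta=k/(16N\,\T(G))$ and $a=8\theta t^*$. For $|S|\ge k$, define
\[
\psi_S(x)=1-\frac{2\theta}{|S|}\sum_{y\in S}Z(x,y).
\]
The choice of $\theta$ ensures that $1/2\le\psi_S\le3/2$.

By \eqref{Zdef}, $(qZ)(x,y)=Z(x,y)+1$ when $x\ne y$. So
$q\psi_S=\psi_S-2\theta$ outside $S$, and
\begin{equation}\label{drift}
q\psi_S(x)\le e^{-\theta}\psi_S(x)\qquad(x\notin S).
\end{equation}
Deleting one of $|S|$ numbers in $[-t^*,t^*]$ changes their average by at
most $2t^*/|S|$. Since $\psi_S\ge1/2$, it follows that
\begin{equation}\label{delete}
\psi_{S\setminus\{y\}}(y)\le\Bigl(1+\frac a{|S|}\Bigr)\psi_S(y)
\qquad(y\in S,\ |S|>k).
\end{equation}

Let $M_t=e^{\theta t}|S_t|^a\psi_{S_t}(Y_t)$ if $|S_t|\ge k$, and $M_t=0$
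otherwise. Since $(1-1/j)^a(1+a/j)\le1$, inequality \eqref{delete} shows
that on $\{|S_t|\ge k\}$,
\[
M_{t+1}\le e^{\theta(t+1)}|S_t|^a\psi_{S_t}(Y_{t+1}),
\]
whether or not $Y_{t+1}$ is a new vertex. As $Y_t\notin S_t$, inequality
\eqref{drift} now shows that $M_t$ is a supermartingale. From
$\E M_t\le M_0$ we obtain
\begin{equation}\label{conclusion}
\P(|S_t|\ge k)\le
\frac{\max_{S,x}\psi_S(x)}{\min_{S,x}\psi_S(x)}\,N^ae^{-\theta t}.
\end{equation}
The ratio is at most $3$, and the lemma follows.
\end{proof}

The other ingredient is a standard consequence of the spectral theorem; see
\cite{CSC} for its general use in proving sharp thresholds. From now on we
abbreviate $\tau(\epsilon)=\tau(\epsilon,\lamp)$.

\begin{lemma}\label{spectral}
For $0<\epsilon<\epsilon'$,
\begin{equation}\label{window}
0\le\tau(\epsilon)-\tau(\epsilon')\le\lceil t^*\log(\epsilon'/\epsilon)\rceil .
\end{equation}
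If $T\ge1$ and $p$ has at least $m$ eigenvalues in $[1-1/T,1)$, then
\begin{equation}\label{count}
\tau(\epsilon)\ge(T-1)\log(m/\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega_i$ be the eigenvalues of $p$ other than $1$, with eigenfunctions
$\varphi_i$ orthonormal in $L^2(\mu)$. By Lemma \ref{spectrum} and Theorem
\ref{rel}, $0\le\omega_i\le1-1/t^*$. We have
$p^t(z,w)/\mu(w)-1=\sum_i\omega_i^t\varphi_i(z)\varphi_i(w)$, so by
Cauchy--Schwarz,
\begin{equation}\label{diag}
\Delta(t)=\max_z\sum_i\omega_i^t\varphi_i(z)^2 .
\end{equation}
Hence $\Delta(t+s)\le e^{-s/t^*}\Delta(t)$, which gives \eqref{window}.
Averaging over $z$ gives $\Delta(t)\ge\sum_i\omega_i^t\ge me^{-t/(T-1)}$
for $T>1$, and \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
At time $t=\lceil16N\,\T(G)+8t^*\log N\rceil$, Lemma \ref{tail} gives
$\P(|S_t|\ge k)\le3e^{-k}$. Given the path of $Y$, no lamp configuration has
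probability above $2^{|S_t|-N}$. Since $\mu(w)=2^{-N}/N$,
\begin{equation}\label{moment}
\frac{p^t(z,w)}{\mu(w)}\le N\,\E2^{|S_t|}
=N\Bigl(1+\sum_{k\ge1}2^{k-1}\P(|S_t|\ge k)\Bigr).
\end{equation}
Thus $\Delta(t)\le6N$. By \eqref{window},
$\tau(\epsilon)\le t+\lceil t^*\log(6N/\epsilon)\rceil$, which proves the
upper bound.

For the lower bound we count eigenvalues. By Lemma \ref{single} and
\eqref{count}, the $N$ eigenvalues $\rho_y$ give
\begin{equation}\label{lowone}
\tau(\epsilon)\ge(N-2)\log(N/\epsilon).
\end{equation}
Next, as in \cite{PR}, take an eigenfunction $\eta$ of $q$ with eigenvalue
$\lambda_2$, with its sign chosen so that $B=\{\eta\le0\}$ has at least
$N/2$ elements. Its positive part $\eta^+$ is nonzero because $\eta$ has
mean zero. For every $A\subset B$,
\[
\langle\eta^+,q_A\eta^+\rangle=\langle\eta^+,q\eta^+\rangle
\ge\langle\eta^+,q\eta\rangle=\lambda_2\langle\eta^+,\eta^+\rangle .
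\]
So each nonempty $A\subset B$ contributes an eigenvalue
$\rho_A\in[\lambda_2,1)$ of $p$, and $A=\emptyset$ contributes $\lambda_2$.
Hence
\begin{equation}\label{lowtwo}
\tau(\epsilon)\ge(\Trel(G)-1)\log(2^{N/2}/\epsilon).
\end{equation}
Adding \eqref{lowone} to three times \eqref{lowtwo} gives
$4\tau(\epsilon)\ge(1-o(1))N(\Trel(G)+\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first assertion follows from \eqref{window}. By Lemma \ref{single}, each
of the $N$ eigenvalues $\rho_y$ is at least $1-2/t^*$, and $t^*\ge N-1$. So
\eqref{count} gives
\begin{equation}\label{lowthree}
\tau(\epsilon)\ge(t^*/2-1)\log(N/\epsilon),
\end{equation}
and the second assertion follows from the first.
\end{proof}

\section{Proof of Theorem \ref{torus}}

We need the following facts about the walk on $G=\Z_n^d$. The times in (b)
and (c) are twice those in the references, because our walk holds with
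probability $1/2$.

\begin{itemize}
\item[(a)] $\Trel(G)$ and $\T(G)$ have order $n^2$
\cite[Chapters 5 and 12]{LPW}.
\item[(b)] Both $t^*$ and $\E_\nu T_0$ are asymptotic to $(4/\pi)n^2\log n$
if $d=2$, and to $2R_dn^d$ if $d\ge3$. For $d\ge3$, also
$\E\C\sim2R_dn^d\log(n^d)$ \cite[Chapters 5, 7 and 13]{AF}.
\item[(c)] Let $d=2$ and $u_n=(8/\pi)n^2\log^2n$. Then $\C/u_n\to1$ in
probability. For each $\alpha\in(0,1)$ there is $\gamma>0$ such that, with
probability tending to $1$, a disc of radius $n^\gamma$ is unvisited at time
$\lfloor\alpha u_n\rfloor$ \cite[Theorem 1.1 and Section 4]{DPRZ}.
\end{itemize}

Fact (c) is used exactly as in \cite{PR}. Some such input is necessary,
since \eqref{two} and \eqref{tvsharp} together imply the sharp lower bound
on the cover time of $\Z_n^2$.

\begin{proof}[Proof of Theorem \ref{torus}]
The limits for $\Trel(\lamp)$ follow from Theorem \ref{rel} and (b). By (a)
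and (b), both bounds in Theorem \ref{unif} have order $n^{d+2}$ for every
$d\ge2$, which proves \eqref{torusunif}. Theorem \ref{sharp} and (b) give
the width of the threshold. For $d\ge3$, the total variation bounds follow
from \eqref{tvsharp} and (b).

It remains to treat total variation for $d=2$. If $\alpha>1$, then
$D(\lfloor\alpha u_n\rfloor)\to0$ by \eqref{tvup}, (b) and (c). If
$\alpha<1$, start with all lamps off. By (c), with probability tending to
$1$, all lamps in some lattice square of side $r=\lfloor n^\gamma\rfloor$
are still off at time $\lfloor\alpha u_n\rfloor$. Under $\mu$ this event has
probability at most $n^22^{-r^2}$, which tends to $0$. So
$D(\lfloor\alpha u_n\rfloor)\to1$.
\end{proof}

\section{Comments and questions}\label{comments}

Nothing in this section is needed for the proofs above.

\subsection*{Walks without holding}
Suppose that simple random walk on $G$ is aperiodic without any added
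holding. Theorems \ref{rel}--\ref{sharp} hold for this walk too, with two
changes in Theorem \ref{unif}. The constant $16$ becomes $17$, and
$\Trel(G)$ in the lower bound is read as $1/(1-\lambda_2)$, as it is in the
proof in \cite{PR}. We used nonnegativity of eigenvalues in three places.

The first is Theorem \ref{rel}. For a general regular graph its upper bound
must now be read as $\max\{t^*,\Trel(G)\}$. For transitive $G$, the case
treated in \cite{PR}, it is unchanged, because $\lambda_N\ge-\rho_y$. To see
this, suppose $\lambda_N<-\rho_y$. Then $\lambda_N$ is simple by
interlacing, so by transitivity it has an eigenfunction with values $\pm1$.
Thus $1+\lambda_N$ is a positive integer multiple of $2/\deg G$. This gives
$-\lambda_N\le1-2/N\le\rho_y$ by Lemma \ref{single}, a contradiction.

The second is \eqref{diag}, which now holds at even times. Since $\Delta$ is
nonincreasing, this costs a bounded number of steps in Lemma
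\ref{spectral}. If $G$ is not transitive, $t^*$ in \eqref{window} becomes
$\max\{t^*,\Trel(G)\}$. As $\Trel(G)\le\T(G)+1$, this adds only
$o(N\,\T(G))$ to the upper bound of Theorem \ref{unif}.

The third is \eqref{tvup}, which we need for transitive $G$ and $t\ge t^*$.
Let $s=\lfloor t^*\rfloor$. Since $q^{2s+1}$ has nonnegative trace and
$(s+1)\lambda_i^{2s}\le1/(1-\lambda_i^2)$,
\[
\sum_{i\ge2}\lambda_i^{2s}
\le1+\sum_{i\ge2}\lambda_i^{2s}(1+\lambda_i)
\le1+\frac1{s+1}\sum_{i\ge2}\frac1{1-\lambda_i}
=1+\frac{Z(x,x)}{s+1}\le2 .
\]
Hence $Nq^{2t}(x,x)-1=\sum_{i\ge2}\lambda_i^{2t}\le2e^{2-2t/t^*}\le2t^*/t$,
and \eqref{tvup} follows as before.

\subsection*{Replacing the mixing time by the relaxation time}
We return to the walk with holding. Peres and Revelle asked whether $\T(G)$
can be replaced by $\Trel(G)$ in their upper bound. An affirmative answer is
given in \cite{GT} when $t^*\le KN$, and in \cite{KMP} under further
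assumptions on the Green function. Our supermartingale, with a different
choice of $\psi_S$, needs neither hypothesis.

\begin{theorem}\label{better}
Let $G$ be regular and $\epsilon>0$. For $N\ge N_0(\epsilon)$,
\[
\tau(\epsilon,\lamp)\le12N\,\Trel(G)+22\,t^*\log N .
\]
For vertex transitive $G$, this is sharp up to a constant factor.
\end{theorem}

\begin{proof}
Sharpness follows from Theorem \ref{unif} and \eqref{lowthree}. For the
upper bound, write $T=\Trel(G)$ and $L=I-q$, and fix $k\ge1$. For
$|S|=j\ge k$, put
\[
\theta=\frac k{12NT},\qquad \beta_j=\frac{6\theta N}j\le\frac1{2T},\qquad
H_S=L+\beta_j\operatorname{diag}(\1_S)-\theta I .
\]
Norms are taken in $\ell^2$ of counting measure. Write a function $\varphi$
as $m+g$, with $m$ constant and $g$ of mean zero. Then
$jm^2\le2\|\1_S\varphi\|^2+2\|g\|^2$ and
$\|g\|^2\le T\langle\varphi,L\varphi\rangle$, so
\[
\|\varphi\|^2=Nm^2+\|g\|^2
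\le\frac{3N}j\bigl(\|\1_S\varphi\|^2+T\langle\varphi,L\varphi\rangle\bigr).
\]
Multiplying by $2\theta$ shows that $H_S\ge L/2+\theta I$ as quadratic
forms. Inverting, we get $\|H_S^{-1}\|\le1/\theta$ and
\[
H_S^{-1}(y,y)\le\frac{1/\theta+2Z(y,y)}N\le\frac{1/\theta+2t^*}N .
\]
Also, $H_S^{-1}=\sum_{i\ge0}c^{-i-1}(cI-H_S)^i$ for large $c$, so $H_S^{-1}$
has nonnegative entries.

Let $\psi_S=H_S^{-1}\1$. Since $H_S\1\le\1/(2T)$, we have
$2T\le\psi_S\le\sqrt N/\theta$. Outside $S$ we have
$q\psi_S=(1-\theta)\psi_S-1$, so \eqref{drift} holds. If $j>k$, $y\in S$ and
$S'=S\setminus\{y\}$, then $\beta_{j-1}\ge\beta_j$ gives
$H_{S'}\psi_S\ge\1-\beta_j\psi_S(y)\1_{\{y\}}$ pointwise. Applying
$H_{S'}^{-1}$ and evaluating at $y$ yields
\[
\psi_{S'}(y)\le\bigl(1+\beta_jH_{S'}^{-1}(y,y)\bigr)\psi_S(y).
\]
So \eqref{delete} holds with $a=6+12\theta t^*$. Only these two inequalities
and the positivity of $\psi_S$ were used to derive \eqref{conclusion}. At
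$t=\lceil12NT+12t^*\log N\rceil$, it gives $\P(|S_t|\ge k)\le6N^8e^{-k}$.
Then $\Delta(t)\le10N^9$ by \eqref{moment}, and \eqref{window} completes the
proof.
\end{proof}

Our arguments leave two questions unanswered.
\begin{enumerate}
\item On regular graphs that are not transitive, can $t^*\log N$ in Theorem
\ref{better} be replaced by $\max_x\E_x\C$, at the cost of larger constants?
\item Can the functions $\psi_S$ be tuned to give the leading constant of
$\tau(\epsilon,\lamp)$ for $G=\Z_n^d$, $d\ge2$?
\end{enumerate}

\end{document}
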